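\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\wb}{\overline{w}}
\newcommand{\Gup}{\overline{G}}
\newcommand{\Glo}{\underline{G}}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{Matching Power-Law Graphs: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the matching of two correlated Chung-Lu graphs with exponent $2<\beta<3$. The main theorem of Yu, Xu and Lin (2021) states that their $D$-hop algorithm matches $\Omega(n)$ vertices without error from $(\log n)^{4-\beta}$ random seeds, up to a constant factor. We show that this is false as stated: for fixed $D$ and $n^{o(1)}$ seeds, the first step of the algorithm finds no witness at all. We then give short proofs of two corrected versions. If the first step is replaced by a comparison of the degrees of neighbors, the full guarantee holds, at every constant correlation and even with no seeds. If the algorithm is kept, the theorem holds under a corrected growth condition, which we show to be sharp. The only tool beyond first moments is the Chernoff bound.
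\end{abstract}

\section{Introduction}

Graph matching asks for the hidden correspondence between the vertices of two graphs with correlated edges. In the seeded version, some correct pairs are known in advance. A seed that is close to $u$ in one graph and to $v$ in the other is a \emph{witness} for the pair $(u,v)$, and pairs with many witnesses are declared matched. For Erd\H{o}s-R\'enyi graphs this leads to percolation graph matching (PGM) \cite{YG} and to algorithms based on large neighborhoods \cite{MX}.

Power-law degrees make witness counts harder to compare, since a wrong pair of hubs can outscore a correct pair of small vertices. The usual response is to process the vertices in slices of comparable degree \cite{KL,CGL,BFK}. For the Chung-Lu model, Chiasserini, Garetto and Leonardi \cite{CGL} match a constant fraction of the vertices from $n^{1/2+\epsilon}$ random seeds. The seeds serve only to match a first slice, and each slice then supplies witnesses for the next. Yu, Xu and Lin \cite{YXL} proposed the Power-Law $D$-hop (PLD) algorithm, which matches the first slice by witnesses at distance $D$. Their main theorem states that order $(\log n)^{4-\beta}$ seeds suffice once $D>\frac{4-\beta}{3-\beta}$.

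Our aim is a simple proof of this guarantee. The theorem cannot be proved as printed, because it is false. It can be repaired by changing either one step of the algorithm or the hypothesis, and we do both.

\begin{theorem}[Summary of main results]
Let $2<\beta<3$, let the largest weight be $n^{\Omega(1)}$, and fix $D$. The following hold with high probability.
\begin{enumerate}
\item With $n^{o(1)}$ random seeds, PLD outputs only $o(n)$ pairs.
\item With a new first step, PLD matches $\Theta(n)$ pairs without error from any number of seeds, including none.
\item Let the first slice have weight about $n^\gamma$, and let the seed condition of \cite{YXL} hold, with one constant capped when the average degree is large. Then PLD itself matches $\Theta(n)$ pairs without error if $n^{\gamma((3-\beta)(D-2)+2)}\ll n$. It fails if $n^{\gamma((3-\beta)(D-2)+2)}\gg n$ and there are $o(n)$ seeds.
\end{enumerate}
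\end{theorem}

The hard part of the analysis in \cite{YXL} consists of two inductions, one for a neighborhood and one for the intersection of two neighborhoods, each tracking $\Theta(\log n)$ slices at every depth. Part 2 needs no neighborhood exploration: the score of a pair is bounded by a single sum of independent indicators. Part 3 needs one recursion for total weight, and intersections follow from it by inclusion-exclusion. We know of no other analysis of PLD and of no earlier correction.

Several ingredients are borrowed. The cascade through the slices comes from \cite{CGL}. Our treatment of it condenses that of \cite{YXL}, including their device of enclosing sets defined by degrees between sets defined by weights. Measuring a neighborhood by its total weight goes back to Chung and Lu \cite{CL}. The counterexample is a form of the known fact that typical distances in these graphs are of order $\log\log n$ \cite{CL,DMM}. Recognizing a vertex from its high-degree neighbors, or from the degrees of its neighbors, is classical in random graph isomorphism \cite{BES,CP}, and Ding, Ma, Wu and Xu \cite{DMWX} developed such degree profiles for correlated graphs. Closest to part 2 is the work of Ding, Fei and Wang \cite{DFW}. They obtain exact recovery in inhomogeneous graphs with expected degrees $\Omega(\log^2 n)$ and correlation $1-O(\log^{-2}n)$. They also suggest, as future work, that in the Chung-Lu model degree profiles might give a partial matching at constant correlation, to be extended by a seeded algorithm. Part 2 obtains such a partial matching for power-law weights.

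\section{Model}

We use the model of \cite{YXL}. Fix $\beta\in(2,3)$ and $s\in(0,1]$, and let $\wb=\Theta(1)$ and $\wb\ll w_{\max}\le\sqrt{n\wb}$.

\begin{definition}
Put $N=n\wb$, $w_*=\frac{\beta-2}{\beta-1}\wb$ and $i_0=n(w_*/w_{\max})^{\beta-1}$. Vertex $i\in[n]$ has weight $w_i=w_*\left(\frac{n}{i+i_0}\right)^{1/(\beta-1)}$. The Chung-Lu graph $G_0$ contains each edge $\{i,j\}$ independently with probability $w_iw_j/N$.
\end{definition}

The graphs $G_1$ and $G_2$ each keep every edge of $G_0$ independently with probability $s$, and $G_2$ is then relabeled by an unknown permutation. The algorithms make no use of the labels, so we take the permutation to be the identity. A pair $(u,v)$ is \emph{true} if $u=v$ and \emph{fake} otherwise. Each true pair belongs to the seed set $\calS$ with probability $\theta$, independently of everything else.

\paragraph*{Notation}
Let $d_j(i)$ be the degree of $i$ in $G_j$, and let $G_1\wedge G_2$ be the graph of common edges. Write
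\[
w(A)=\sum_{i\in A}w_i,\qquad U(x)=\{i:w_i\le x\},\qquad \nu(x)=\frac1N\sum_{i\in U(x)}w_i^2 .
\]
Logarithms are natural, $n$ is large, and asymptotic estimates are uniform over vertices and slices. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. We intersect polynomially many such events without comment.

\section{Key Algorithmic Ideas}

This section is motivation only, and the proofs do not rely on it.

First, neighborhoods saturate. Delete the vertices of weight above $a=n^\gamma$. A set of total weight $W$ is adjacent to vertex $i$ with probability about $\min\{1,w_iW/N\}$. So one hop multiplies the weight by $\nu(a)\asymp a^{3-\beta}$, but only while $aW\ll n$. After that the heaviest vertices have all been reached and growth slows down. This happens long before the neighborhood contains nearly $n$ vertices, and it is the point missed in \cite{YXL}.

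Second, before saturation the weight of a ball around a set $A$ is asymptotically linear in $w(A)$. Taking $A=\{u\}$, $\{v\}$ and $\{u,v\}$ shows that the balls around $u$ and $v$ barely overlap.

Third, degrees can play the role of seeds. A vertex of weight about $h$ has the same degree in both graphs up to roughly $\sqrt h$. Such vertices can therefore be sorted consistently into about $h^{1/3}$ bins. A vertex of weight $h^{\beta-2}\log^2n$ has neighbors in about $\log^2n$ bins. Its two copies share a constant fraction of these bins, while two different vertices share almost none.

\section{The PLD Algorithm and Its Repair}

\subsection{Algorithm description}

Throughout, $D\ge1$ is a fixed integer, and $a=n^\gamma$ satisfies
\begin{equation}\label{eq:a}
n^{\Omega(1)}\le a\le w_{\max},\qquad a^2=o(n).
\end{equation}
Let $\alpha_k=a/2^k$ for $k\ge0$ and $\alpha_{-1}=\infty$. The slices by weight and by degree are
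\[
P_k=\{i:\alpha_k<w_i\le\alpha_{k-1}\},\qquad
\hat P_k^j=\{i:\tfrac78s\alpha_k\le d_j(i)\le\tfrac98s\alpha_{k-1}\},
\]
and $\hat Q_k=\hat P_k^1\times\hat P_k^2$. Set
\[
C=(2^{\beta-1}-1)w_*^{\beta-1},\quad L=a^{(3-\beta)(D-1)+1},\quad
\tau_1=\tfrac3{10}\lambda L\theta,\quad \tau_2(k)=\frac{Cs^2\alpha_{k-1}^{3-\beta}}{16\wb}.
\]
Let $k^*$ be the largest $k$ with $\alpha_k^{3-\beta}\ge192\wb\log n/(Cs^2)$. Two parameters remain, $\lambda=\Theta(1)$ and $r\in\{3,4\}$. Their values in \cite{YXL} are $\lambda=\lambda_0\triangleq(Cs^2/(12\wb))^D$ and $r=3$.

A pair $(i,i')$ is a \emph{$d$-hop witness} for $(u,v)$ if $i$ is at distance exactly $d$ from $u$ in the first graph and $i'$ is at distance exactly $d$ from $v$ in the second. To \emph{match greedily} is to accept pairs in decreasing order of score. In every step, a pair is skipped if one of its vertices already has a different partner. The analysis of the last step in \cite{YXL} uses this convention too. PLD runs as follows.

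\begin{description}
\item[Step 1.] Let $\hat G_j$ be the subgraph of $G_j$ induced by the vertices of degree at most $\frac98sa$. Score each pair in $\hat Q_1$ by its number of $D$-hop witnesses in $\hat G_1,\hat G_2$, among the seeds of degree at most $5\log n$ in both $G_1$ and $G_2$. Match greedily the pairs of score above $\tau_1$, obtaining $\calR_1$.
\item[Step 2.] For $k=2,\dots,k^*$, score each pair in $\hat Q_k$ by its number of $1$-hop witnesses in $\calR_{k-1}$. Match greedily the pairs of score above $\tau_2(k)$, obtaining $\calR_k$.
\item[Step 3 (PGM).] Restrict both graphs to the vertices of degree at most $\frac98s\alpha_{k^*-1}$. Starting from $\calR_{k^*}$, add pairs with at least $r$ $1$-hop witnesses in the current set for as long as possible, obtaining $\calR_{k^*+1}$.
\item[Step 4.] Score each pair in $\hat Q_0$ by its number of $1$-hop witnesses in $\calR_1\cup\dots\cup\calR_{k^*+1}$, and match greedily. Output all matched pairs together with $\calS$.
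\end{description}

\subsection{A new first step}

Given $h$, let $\Delta=h^{2/3}$, and let $Z$ be the set of multiples of $5\Delta$ in $[sh/2,\,3sh/4]$. The \emph{fingerprint} of $u$ in $G_j$ is
\[
F_j(u)=\{z\in Z:\ u\text{ has a neighbor $i$ in $G_j$ with }|d_j(i)-z|\le\Delta\}.
\]
\begin{description}
\item[Step $1'$.] Score each $(u,v)\in\hat Q_1$ by $|F_1(u)\cap F_2(v)|$. Match greedily the pairs of score above $\log n$, obtaining $\calR_1$.
\end{description}
Once the degrees are known, one pass over the edges gives all fingerprints. The algorithm thus remains polynomial-time.

\section{Main Results}

We first recall what is claimed in \cite[Theorem 2]{YXL}. Take $\lambda=\lambda_0$ and $r=3$. Assume \eqref{eq:a} and, for an explicit constant $c_1$,
\begin{align}
L&\le c_1n/(\log n)^{3-\beta},\label{eq:old}\\
\lambda L\theta&\ge320\log n.\label{eq:theta}
\end{align}
The claim is that PLD outputs $\Theta(n)$ true pairs and no fake pair with probability $1-n^{-1+o(1)}$. Corollary 1 of \cite{YXL} takes $L\asymp n/(\log n)^{3-\beta}$, so that $n\theta\asymp(\log n)^{4-\beta}$ is allowed, and states the probability as $1-n^{-1}$.

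\begin{theorem}[Counterexample]\label{thm:false}
Assume \eqref{eq:a} and $n\theta\le n^{o(1)}$. With probability $1-o(1)$, no pair in $\hat Q_1$ has a $D$-hop witness in $\calS$, and PLD outputs $o(n)$ pairs.
\end{theorem}

For example, take $\beta=5/2$, $D=4$, $w_{\max}=\sqrt{n\wb}$, $L=a^{5/2}=c_1n/\sqrt{\log n}$, and $n\theta$ a large constant times $(\log n)^{3/2}$. All the hypotheses above hold, and the conclusion fails.

\begin{remark}
The error lies in \cite[Lemma 14]{YXL}. It asserts that, for each $d\le D$, there are $\Omega(a^{(3-\beta)d})$ vertices of weight $\Theta(a)$ at distance $d$ from a given $u\in P_1$. In our example with $d=3$ this is $n^{3/5-o(1)}$, but only $n^{2/5+o(1)}$ vertices have such a weight. Where the proof bounds the part of slice $k$ already visited, it has $\alpha_{k-1}^{1-\beta}$ in place of the correct $\alpha_{k-1}^{2-\beta}$.
\end{remark}

Changing the first step restores the whole guarantee.

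\begin{theorem}[Repaired algorithm]\label{thm:new}
Let $n^{\Omega(1)}\le h\le\min\{w_{\max},n^{1/3}\}$ and $a=h^{\beta-2}\log^2n$. For every $\theta\in[0,1]$, Steps $1'$, 2, 3 and 4 output $\Theta(n)$ true pairs and no fake pair with probability at least $1-n^{2-r+o(1)}$.
\end{theorem}

Such an $h$ exists whenever \eqref{eq:a} can be satisfied, so Theorem \ref{thm:new} covers all the model parameters of the original claim. The choice $r=3$ gives probability $1-n^{-1+o(1)}$, and $r=4$ gives more than $1-n^{-1}$.

For the original first step, the relevant quantities are
\[
\Lambda\triangleq\frac{a^{(3-\beta)(D-2)+2}}{n}=\frac{a^{\beta-2}L}{n},
\qquad \lambda_1\triangleq s^{2D}(C/\wb)^{D-1}.
\]

\begin{theorem}[Repaired hypothesis]\label{thm:old}
Assume \eqref{eq:a} and \eqref{eq:theta}.
\begin{enumerate}
\item[(a)] If $\Lambda\to0$ and $\lambda\le\lambda_1$, then PLD outputs $\Theta(n)$ true pairs and no fake pair with probability at least $1-n^{2-r+o(1)}$.
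\item[(b)] If $\Lambda\to\infty$ and $\theta\to0$, then PLD outputs $o(n)$ pairs with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

So $\Lambda\to0$ is the right replacement for \eqref{eq:old}. It is automatic for $D\le2$. We do not treat the boundary case $\Lambda=\Theta(1)$.

\begin{remark}
The original constant satisfies $\lambda_0\le\lambda_1$ exactly when $C/\wb\le12^D$. Since $C/\wb\le\frac32w_*^{\beta-2}$, this holds whenever $w_*\le8$. The argument in \cite{YXL} counts witnesses of weight at most $2$, so it already presupposes this. For larger $\wb$ one takes $\lambda=\min\{\lambda_0,\lambda_1\}$. Some cap is needed, because $\lambda_0$ is unbounded in $\wb$. For $D=1$ and $\lambda\ge30$, a vertex of $\hat P_1^1$ has at most $\tau_1/8$ neighboring seeds in expectation, so by the Chernoff bound Step 1 matches nothing with high probability.
\end{remark}

Choosing $a$ so that $\Lambda=1/\log n$ turns \eqref{eq:theta} into $n\theta\ge(320/\lambda)a^{\beta-2}\log^2n$. This gives the following.

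\begin{corollary}
Let $w_{\max}=\Theta(\sqrt n)$ and $D\ge2$. For suitable $a$ and $\lambda$, PLD meets the conclusion of Theorem \ref{thm:old}(a) with $n\theta=n^{\frac{\beta-2}{(3-\beta)(D-2)+2}+o(1)}$. In particular, for each $\epsilon>0$, $n^\epsilon$ random seeds suffice when $D$ is a large enough constant.
\end{corollary}

\section{Analysis}

We state the lemmas here and deduce the theorems from them. The lemmas are proved in Appendix \ref{app}. Theorem \ref{thm:new} uses only Lemmas \ref{lmm:weights}--\ref{lmm:cascade}. We say that \emph{the first slice is matched} if $\calR_1$ contains no fake pair and contains $(u,u)$ for every $u\in P_1$.

\subsection{Pass from Degrees to Weights}

\begin{lemma}\label{lmm:weights}
The weights have the following properties.
\begin{enumerate}
\item[(a)] The ratio $\sigma\triangleq w([n])/N$ is at most $1$ and tends to $1$. For all $x>0$, $w([n]\setminus U(x))\le N(w_*/x)^{\beta-2}$.
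\item[(b)] For all $x>0$, $\nu(x)=O(x^{3-\beta})$. Also $\nu(a)\ge(1-o(1))(C/\wb)a^{3-\beta}$.
\item[(c)] For $w_*\le x<y\le w_{\max}$, the number of weights between $x$ and $y$ is $nw_*^{\beta-1}(x^{1-\beta}-y^{1-\beta})+O(1)$. In particular, $|P_k|=(1+o(1))Cn\alpha_{k-1}^{1-\beta}=n^{\Omega(1)}$ if $k\ge1$ and $\alpha_k\ge w_*$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lmm:degrees}
Let $\phi=\log n\log\log n$. The event $\calE$ that $|d_j(i)-s\sigma w_i|\le\sqrt{\phi w_i}+\phi$ for all $i\in[n]$ and $j=1,2$ holds w.o.p.
\end{lemma}

Since $\alpha_{k^*}\asymp(\log n)^{1/(3-\beta)}\gg\phi$, on $\calE$ we have, for $0\le k\le k^*$,
\begin{equation}\label{eq:sandwich}
\begin{gathered}
P_k\subset\hat P_k^j\subset\{i:\alpha_k/2<w_i\le2\alpha_{k-1}\},\\
U(\alpha_k)\subset\{i:d_j(i)\le\tfrac98s\alpha_k\}\subset U(2\alpha_k).
\end{gathered}
\end{equation}
In particular, $\hat P_1^j\subset\overline P\triangleq\{i:a/4<w_i\le2a\}$. We never condition on $\calE$. We estimate counts defined through weights, and use $\calE$ only afterwards, to compare them with the scores.

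\subsection{Match Pairs in $\hat Q_1$ using Fingerprints}

\begin{lemma}\label{lmm:finger}
Under the assumptions of Theorem \ref{thm:new}, Step $1'$ matches the first slice w.o.p.
\end{lemma}

\subsection{Match the Remaining Slices}

The next lemma does not depend on how $\calR_1\subset\hat Q_1$ was found, so it serves both algorithms.

\begin{lemma}\label{lmm:cascade}
Assume \eqref{eq:a}. Outside an event of probability at most $n^{2-r+o(1)}$, if the first slice is matched, then Steps 2--4 output $\Theta(n)$ true pairs and no fake pair.
\end{lemma}

\subsection{Match Pairs in $\hat Q_1$ using $D$-hop Witnesses}

Let $B_d^H(A)$ be the set of vertices within distance $d$ of $A$ in a graph $H$, with $B_{-1}^H(A)=\emptyset$. A few random seeds reach only light vertices.

\begin{lemma}\label{lmm:far}
If $n\theta\le n^{o(1)}$, then $w(B_D^{G_0}(\calS))\le n^{o(1)}$ with probability $1-o(1)$.
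\end{lemma}

Let $\Glo$ be the subgraph of $G_1\wedge G_2$ induced by $U(a)$, and let $\Gup$ be the subgraph of $G_0$ induced by $U(2a)$. On $\calE$ we have $\Glo\subset\hat G_j\subset\Gup$. Define the growth rate $g=s^2\nu(a)$ for $\Glo$ and $g=\nu(2a)$ for $\Gup$. In both cases $g\asymp a^{3-\beta}$ and $ag^{D-1}\asymp L$.

\begin{lemma}\label{lmm:growth}
Let $H\in\{\Glo,\Gup\}$, and let $A\subset\overline P$ consist of one or two vertices of $H$. W.o.p., for $0\le d\le D-1$,
\[
w(B_d^H(A))\le(1+o(1))\,w(A)g^d\qquad\text{and}\qquad|B_d^H(A)|=o(ag^d).
\]
If $\Lambda\to0$, then w.o.p.\ also $w(B_d^H(A))=(1+o(1))\,w(A)g^d$.
\end{lemma}

This one estimate controls true pairs, fake pairs and the saturated regime.

\begin{lemma}\label{lmm:Dhop}
Under the assumptions of Theorem \ref{thm:old}(a), Step 1 matches the first slice with probability $1-O(n^{-7})$. Under those of Theorem \ref{thm:old}(b), $\calR_1=\emptyset$ w.o.p.
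\end{lemma}

\subsection{Proof of Theorems \ref{thm:false}--\ref{thm:old}}

The choice of $a$ in Theorem \ref{thm:new} satisfies \eqref{eq:a}, because $n^{\Omega(1)}\le a=o(h)$. So Theorem \ref{thm:new} follows from Lemmas \ref{lmm:finger} and \ref{lmm:cascade}. Theorem \ref{thm:old}(a) follows from Lemmas \ref{lmm:Dhop} and \ref{lmm:cascade}.

In the setting of Theorem \ref{thm:false}, Lemma \ref{lmm:far} shows that with probability $1-o(1)$ no vertex of $\overline P$ is within distance $D$ of a seed, even in $G_0$. On $\calE$, all scores in Step 1 are then zero and $\calR_1=\emptyset$. In the setting of Theorem \ref{thm:old}(b), $\calR_1=\emptyset$ w.o.p.\ by Lemma \ref{lmm:Dhop}. In either case Steps 2 and 3 have no witnesses and match nothing. On $\calE$, Step 4 matches at most $|P_0\cup P_1|=o(n)$ pairs. Finally, $|\calS|=o(n)$ with probability $1-o(1)$ by Markov's inequality. \qed

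\section{Conclusion}

A constant fraction of two correlated power-law Chung-Lu graphs can be matched without error in polynomial time, as \cite{YXL} asserted, and no seeds are needed for this. Witnesses at a fixed distance $D$ achieve less than was claimed: they reduce the number of random seeds to $n^\epsilon$, but not to $n^{o(1)}$. These statements are asymptotic and do not bear on the experiments in \cite{YXL}. We have not studied PLD with $D$ growing with $n$.

\appendix

\section{Postponed Proofs}\label{app}

\subsection{Supporting Theorems}

\begin{theorem}[Chernoff bounds, see {\cite[Theorem 2.3]{McD}}]\label{thm:chernoff}
Let $\xi$ be a sum of independent random variables with values in $[0,b]$, and let $\mu=\E\xi$. For $t>0$,
\[
\prob{\xi\le\mu-t}\le e^{-\frac{t^2}{2b\mu}},\qquad
\prob{\xi\ge\mu+t}\le e^{-\frac{t^2}{2b(\mu+t/3)}},\qquad
\prob{\xi\ge t}\le(e\mu/t)^{t/b}.
\]
\end{theorem}

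We mostly use two consequences. For the first, take $t=m(b\log n/m)^{1/4}$.
\begin{itemize}
\item[(C1)] If $\mu\le m$ and $m/b=\omega(\log n)$, then $\xi=\mu+o(m)$ w.o.p.
\item[(C2)] If $\mu=o(t)$ and $t/b=\Omega(\log n)$, then $\xi<t$ w.o.p.
\end{itemize}
The graphs $G_0$ and $G_1\wedge G_2$ have independent edges with probabilities $\rho w_iw_j/N$, where $\rho=1$ and $\rho=s^2$ respectively. So in either graph, for $i\notin A$,
\begin{equation}\label{eq:hit}
1-e^{-y}\le\prob{i\text{ has a neighbor in }A}\le y,\qquad y=\rho w_iw(A)/N.
\end{equation}

\subsection{Proofs of the Lemmas}

\subsubsection{Proof of Lemma \ref{lmm:weights}}

Write $w_i=f(i+i_0)$ with the decreasing function $f(t)=w_*(n/t)^{1/(\beta-1)}$. Then $w_i>x$ exactly when $i+i_0<m(x)\triangleq n(w_*/x)^{\beta-1}$. This gives (c). For (a), compare sums with $\int_0^mf=N(m/n)^{(\beta-2)/(\beta-1)}$ and use $i_0=o(n)$.

For (b), let $w_n\le x\le w_{\max}$. Comparison with $\int_{m(x)}^{n+i_0}f^2$ gives
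\[
\nu(x)=K\left(x^{3-\beta}-w_n^{3-\beta}\right)+O(x^2/N),\qquad K=\frac{(\beta-1)w_*^{\beta-1}}{(3-\beta)\wb}.
\]
The error term is $o(x^{3-\beta})$ because $x\le\sqrt N$ and $\beta<3$. Below this range $\nu$ vanishes, and above it $\nu$ is constant. Finally, $K\ge C/\wb$. Indeed, with $t=\beta-2\in(0,1)$ we have $2^t\le1+t$, so $(2^{\beta-1}-1)(3-\beta)\le(1+2t)(1-t)\le\beta-1$. \qed

\subsubsection{Proof of Lemma \ref{lmm:degrees}}

The degree $d_j(i)$ is a sum of independent indicators with mean $s\sigma w_i-sw_i^2/N$. This mean is at most $w_i$ and is within $1$ of $s\sigma w_i$. By Theorem \ref{thm:chernoff}, a deviation of $\sqrt{\phi w_i}+\phi-1$ has probability $e^{-\Omega(\phi)}$. \qed

\subsubsection{Proof of Lemma \ref{lmm:finger}}

For $z\in Z$ define the deterministic sets
\[
T_z^-=\{i:|s\sigma w_i-z|\le\Delta/2\},\qquad T_z^+=\{i:|s\sigma w_i-z|\le2\Delta\}.
\]
The sets $T_z^+$ are pairwise disjoint. Their weights lie in $[h/3,h]$, so they are also disjoint from $\overline P$. On $\calE$, a vertex of weight above $h$ has degree at least $(1-o(1))sh$, and every other vertex has $|d_j(i)-s\sigma w_i|=o(\Delta)$. Hence, on $\calE$,
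\begin{equation}\label{eq:bins}
T_z^-\subset\{i:|d_j(i)-z|\le\Delta\}\subset T_z^+ .
\end{equation}
Since $nh^{-\beta}\ge1$, Lemma \ref{lmm:weights}(c) gives $|T_z^\pm|\asymp nh^{-\beta}\Delta$. So for $u\in\overline P$,
\[
w_uw(T_z^\pm)/N\asymp ah^{1-\beta}\Delta=h^{-1/3}\log^2n\triangleq q .
\]
Note that $q=o(1)$ and $|Z|\asymp h^{1/3}$.

For $u\in P_1$, count the $z$ such that $u$ has a neighbor in $T_z^-$ in $G_1\wedge G_2$. This is a sum of independent indicators, with mean $\Theta(|Z|q)=\Theta(\log^2n)$ by \eqref{eq:hit}. By (C1) it exceeds $\log n$ w.o.p. By \eqref{eq:bins} it is a lower bound on the score of $(u,u)$.

For distinct $u,v\in\overline P$, count the $z$ such that $u$ and $v$ each have a neighbor in $T_z^+$ in $G_0$. The $2|Z|$ events involved depend on disjoint sets of edges. So this is a sum of independent indicators with mean $O(|Z|q^2)=o(1)$. By (C2) it is below $\log n$ w.o.p. By \eqref{eq:bins} it is an upper bound on the score of $(u,v)$.

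Since $P_1\subset\hat P_1^j\subset\overline P$ on $\calE$, the first slice is matched. \qed

\subsubsection{Proof of Lemma \ref{lmm:cascade}}

For a fixed set $J$, let $M_J(u,v)$ count the $i\in J$ that are adjacent to $u$ in $G_1$ and to $v$ in $G_2$. It is a sum of independent indicators, and
\begin{equation}\label{eq:means}
\E M_J(u,u)=\frac{s^2w_uw(J)}N\quad(u\notin J),\qquad
\E M_{U(x)}(u,v)\le\frac{w_uw_v\nu(x)}N\quad(u\ne v).
\end{equation}
Let $k\ge2$ and $\alpha_k\ge w_*$. Lemma \ref{lmm:weights}(c) gives $s^2\alpha_k\alpha_{k-1}|P_{k-1}|/N=(2^{4-\beta}+o(1))\tau_2(k)\ge2\tau_2(k)$. Therefore
\begin{equation}\label{eq:down}
\E M_J(u,u)\ge2\tau_2(k)\,|J|/|P_{k-1}|\qquad\text{for }u\in P_k,\ J\subset P_{k-1}.
\end{equation}
All the probabilities below concern the counts $M_J$ and are computed without reference to the algorithm. The conclusions about the algorithm hold on $\calE$, when the first slice is matched.

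\paragraph{Step 2.}
Let $2\le k\le k^*$, so that $\tau_2(k)\ge12\log n$. For $u\in P_k$, \eqref{eq:down} and Theorem \ref{thm:chernoff} give
\[
\prob{M_{P_{k-1}}(u,u)\le\tau_2(k)}\le e^{-\tau_2(k)/4}\le n^{-3}.
\]
We discard these events, at a total cost of at most $n^{-2}$. Next, let $x=4\alpha_{k-1}$. For distinct $u,v\in U(x)$, the mean of $M_{U(x)}(u,v)$ is $O(\tau_2(k)a^2/n)=o(\tau_2(k))$. So $M_{U(x)}(u,v)<\tau_2(k)$ w.o.p.\ by (C2).

By \eqref{eq:sandwich}, all vertices occurring in $\hat Q_k$ or $\hat Q_{k-1}$ lie in $U(x)$. By induction on $k$, the set $\calR_k$ therefore contains no fake pair and contains $(u,u)$ for every $u\in P_k$.

\paragraph{Step 3.}
By \eqref{eq:sandwich}, the restricted graphs contain $U(\alpha_{k^*-1})$ and are contained in $U(x)$, where now $x=4\alpha_{k^*}=n^{o(1)}$. For distinct $u,v\in U(x)$, the mean of $M_{U(x)}(u,v)$ is at most $n^{-1+o(1)}$. By the last bound of Theorem \ref{thm:chernoff}, all these counts are below $r$, except with probability $n^{2-r+o(1)}$. Then PGM accepts no fake pair, since the first one would need $r$ true witnesses.

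To count the true pairs, fix a constant $c_0\ge w_*$ such that $\alpha_k\ge c_0$ implies $\tau_2(k)\ge16$. Put $J_{k^*}=P_{k^*}$, and for $k>k^*$ with $\alpha_k\ge c_0$ put
\[
J_k=\{u\in P_k:M_{J_{k-1}}(u,u)\ge r\}.
\]
Since PGM makes no error, by induction it matches every vertex of every $J_k$. Condition on the edges inside $P_{k^*}\cup\dots\cup P_{k-1}$, which determine $J_{k-1}$, and suppose $|J_{k-1}|\ge|P_{k-1}|/2$. The events $\{u\in J_k\}$, for $u\in P_k$, are then independent. By \eqref{eq:down}, $M_{J_{k-1}}(u,u)$ has mean at least $16$, so each event has probability at least $1-e^{-2}>3/4$. By (C1), $|J_k|\ge|P_k|/2$ w.o.p. By induction this holds for the last $k$, where $\alpha_k<2c_0$ and $|P_k|=\Theta(n)$.

\paragraph{Step 4.}
The pairs matched so far are true, lie in $U(2a)$, and cover $P_{k^*}$. By \eqref{eq:means} and $w_{\max}^2\le N$,
\begin{align*}
\E M_{P_{k^*}}(u,u)&=\Omega(a\alpha_{k^*}^{2-\beta})\ge a^{1-o(1)}&&(u\in P_0),\\
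\E M_{U(2a)}(u,v)&\le\nu(2a)=O(a^{3-\beta})&&(u\ne v).
\end{align*}
Note that $3-\beta<(4-\beta)/2<1$. By (C1) and (C2), w.o.p.\ every $(u,u)$ with $u\in P_0$ scores above $a^{(4-\beta)/2}$, and every fake pair scores below it. So all of $P_0$ is correctly matched before any fake pair is examined, and $P_1$ was matched earlier. Since $\hat P_0^j\subset P_0\cup P_1$ by \eqref{eq:sandwich}, every fake pair is skipped. \qed

\subsubsection{Proof of Lemma \ref{lmm:far}}

In this proof and the next two, to \emph{expose} a ball $B_d$ means to reveal, in $G_0$, $G_1$ and $G_2$, the status of all vertex pairs that meet $B_{d-1}$. This determines $B_0,\dots,B_d$. The unrevealed pairs remain independent, with their original distribution. A vertex outside $B_d$ belongs to $B_{d+1}$ exactly when it has a neighbor in $B_d\setminus B_{d-1}$. These events are conditionally independent and obey \eqref{eq:hit}.

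Let $B_d=B_d^{G_0}(\calS)$. We find numbers $W_d=n^{o(1)}$ such that $w(B_d)\le W_d$ with probability $1-o(1)$. Since $\E w(B_0)\le\theta N$, Markov's inequality lets us take $W_0=(1+\theta N)\log n$.

Given $\calS$, expose $B_d$ and suppose $w(B_d)\le W_d$. Let $x=(W_d\log n)^{1/(\beta-2)}$. By \eqref{eq:hit} and Lemma \ref{lmm:weights}(a), the expected number of new vertices of weight above $x$ is at most $W_d(w_*/x)^{\beta-2}=O(1/\log n)$. The other new vertices have expected total weight at most $W_d\nu(x)\le W_dx$. By Markov's inequality we may take $W_{d+1}=W_d(1+x\log n)=n^{o(1)}$. As $D$ is fixed, the lemma follows. \qed

\subsubsection{Proof of Lemma \ref{lmm:growth}}

Write $B_d=B_d^H(A)$ and $\partial_d=B_d\setminus B_{d-1}$. The case $d=0$ is trivial. Let $d\le D-2$, expose $B_d$, and suppose the claims hold up to $d$. By \eqref{eq:hit}, the conditional means satisfy
\[
\E\,w(\partial_{d+1})\le g\,w(\partial_d),\qquad \E|\partial_{d+1}|\le w(\partial_d).
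\]
Both variables are sums of independent terms in $[0,2a]$. Apply (C1) with $m=2w(A)g^{d+1}$, for which $m/(2a)\ge g/4=n^{\Omega(1)}$. W.o.p.\ both variables are within $o(m)$ of their means. Since $g\to\infty$, the two upper bounds follow for $d+1$.

Now let $\Lambda\to0$. We have $a\,w(B_d)/N=O(a^2g^{D-2}/n)=O(\Lambda)$, so $y=o(1)$ in each use of \eqref{eq:hit}. Hence
\[
\E\,w(\partial_{d+1})=(1+o(1))\,w(\partial_d)\Big(g-\frac\rho N\sum_{i\in B_d}w_i^2\Big).
\]
The subtracted term is at most $2a\,w(B_d)/N=o(1)$. By induction, $w(\partial_d)=(1+o(1))w(A)g^d$. So the mean is $(1+o(1))w(A)g^{d+1}$, as required. \qed

\subsubsection{Proof of Lemma \ref{lmm:Dhop}}

Balls and $g$ refer to $\Gup$ unless marked otherwise. By \eqref{eq:theta}, $\tau_1\ge96\log n$. Whenever we expose a ball, we assume that the balls it determines satisfy Lemma \ref{lmm:growth}, as they do w.o.p. The seeds are independent of this exposure. In the first two parts $\Lambda\to0$, so $L/n=\Lambda a^{2-\beta}\le n^{-\Omega(1)}$.

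\paragraph{Fake pairs.}
Fix distinct $u,v\in\overline P$ and expose $B_{D-1}(\{u,v\})$. This determines $X=B_{D-1}(u)$ and $Y=B_{D-1}(v)$. Lemma \ref{lmm:growth}, applied to $\{u\}$, $\{v\}$ and $\{u,v\}$, gives $w(X),w(Y)=O(L)$, $|X\cup Y|=o(L)$, and
\[
w(X\cap Y)=w(X)+w(Y)-w(X\cup Y)=o(L).
\]
On $\calE$, every seed used in Step 1 has weight at most $\log^2n$. So the score of $(u,v)$ is at most the number of seeds in $U(\log^2n)\cap B_D(u)\cap B_D(v)$.

A vertex $i\notin X\cup Y$ lies in $B_D(u)\cap B_D(v)$ only if it has a neighbor in $X\cap Y$, or two distinct neighbors, one in $X$ and one in $Y$. Each pair between $i$ and $X\cup Y$ is either unrevealed or known not to be an edge. So this has conditional probability at most $w_iw(X\cap Y)/N+w_i^2w(X)w(Y)/N^2$, and different $i$ involve disjoint pairs. The number of seeds in question is thus a sum of conditionally independent indicators, with mean at most
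\[
\theta\left(|X\cup Y|+w(X\cap Y)+\frac{\nu(\log^2n)\,w(X)w(Y)}N\right)=o(\theta L)=o(\tau_1).
\]
By (C2) it is below $\tau_1$ w.o.p.

\paragraph{True pairs.}
Fix $u\in P_1$ and expose $B_{D-1}(u)$. Since $\Glo\subset\Gup$, this determines the disjoint sets
\[
V=B_{D-1}^{\Glo}(u)\setminus B_{D-2}(u),\qquad I=U(\sqrt{\log n})\setminus B_{D-1}(u),
\]
and it reveals no pair between them. By Lemmas \ref{lmm:growth} and \ref{lmm:weights}, $w(I)=(1-o(1))N$ and
\[
s^2w(V)=(1+o(1))\,s^2w_u\,(s^2\nu(a))^{D-1}\ge(\tfrac12-o(1))\lambda_1L .
\]
Let $\xi$ count the seeds in $I$ that have a $\Glo$-neighbor in $V$. It is a sum of conditionally independent indicators. Since $L\sqrt{\log n}=o(N)$ and $\lambda\le\lambda_1$, \eqref{eq:hit} shows that its mean is
\[
\mu=(1+o(1))\,\theta s^2w(V)w(I)/N\ge\tfrac32\tau_1\ge144\log n .
\]
Hence $\prob{\xi\le\tau_1}\le e^{-\mu/18}\le n^{-8}$.

A seed counted by $\xi$ is at distance at most $D$ from $u$ in $\Glo$, and at least $D$ in $\Gup$. On $\calE$ it is therefore at distance exactly $D$ in both $\hat G_1$ and $\hat G_2$. By (C2), w.o.p.\ all vertices of $U(\sqrt{\log n})$ have degree below $5\log n$ in both graphs. So the score of $(u,u)$ is at least $\xi$. A union bound over $u$, together with the bound for fake pairs, proves the first claim.

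\paragraph{Saturation.}
Let $\Lambda\to\infty$, which forces $D\ge3$ by \eqref{eq:a}. Fix $u\in\overline P$ and expose $B_{D-2}(u)$. Its weight is at most $W\triangleq4ag^{D-2}=o(L)$. Put $x=N/W\asymp a/\Lambda=o(a)$. By \eqref{eq:hit} and Lemma \ref{lmm:weights}, the next layer has expected weight at most
\[
W\nu(x)+w([n]\setminus U(x))=O(Wx^{3-\beta})=o(Wa^{3-\beta})=o(L).
\]
By (C1) with $m=L$ and $b=2a$, we get $w(B_{D-1}(u))=o(L)$ w.o.p. Now expose $B_{D-1}(u)$. The number of seeds in $B_D(u)$ is a sum of conditionally independent indicators, with mean at most $\theta\big(|B_{D-1}(u)|+w(B_{D-1}(u))\big)=o(\tau_1)$. By (C2) it is below $\tau_1$ w.o.p. On $\calE$ this number bounds the score of every pair $(u,v)\in\hat Q_1$, so $\calR_1=\emptyset$. \qed

\end{document}
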